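# Colmez's product formula for CM A-motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartl and Singh proposed a function field analogue of Colmez's conjecture: the regularized product, over all places, of the periods of a CM $A$-motive should equal $1$. We evaluate this product for every base curve, every separable CM algebra, every CM type and every choice of cycles. The regularization always exists, and the product is $1$ when the cycles are chosen coherently. Some such condition is necessary. We also prove the analogue of Colmez's formula for the Faltings height in any dimension. Nothing is assumed about Galois groups or ramification.

## 1. Introduction

### 1.1. The problem

Let $C$ be a smooth projective geometrically connected curve of genus $g_C$ over $k=\mathbb F_q$, with function field $Q$. Fix a place $\infty$ and let $A$ be the ring of functions regular away from $\infty$. For each place $v$, let $z_v\in Q$ be a uniformizer, let $q_v=q^{\deg v}$, and let $\mathbb C_v$ be the completed algebraic closure of $Q_v$. Write $\zeta_v$ for the image of $z_v$ in $\mathbb C_v$, and normalize $v(\zeta_v)=1$ and $|\cdot|_v=q_v^{-v(\cdot)}$. Fix $Q$-embeddings $\iota_v:Q^{\rm alg}\to\mathbb C_v$.

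Let $K\subset Q^{\rm alg}$ be a finite Galois extension of $Q$ with group $G$. We write $\operatorname{Av}$ for the mean over $\eta\in G$. Put $\sigma=\mathrm{id}\otimes\mathrm{Frob}_q$ on $A\otimes_kK$, and let $J$ be the kernel of $A\otimes_kK\to K$. An *$A$-motive* over $K$ is a finite locally free $A\otimes_kK$-module $M$ with an isomorphism $\tau:\sigma^*M\to M$ away from $J$.

We work in the setting of [HS1, §1]:

* $E/Q$ is a separable extension of degree $r$, and $H_E=\operatorname{Hom}_Q(E,K)$ has $r$ elements.
* $M$ has rank $r$, has good reduction at all finite places, and carries an action of the integral closure $O_E$ of $A$ in $E$.
* Every conjugate $M^\eta$, $\eta\in G$, is uniformizable, so that $H_{1,\rm Betti}(M^\eta,Q)$ is an $E$-line.

Hartl and Singh allow $E$ to be a product of fields. Then $M$ splits accordingly and each period involves only one summand, so taking $E$ to be a field loses nothing.

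The *CM type* $\Phi=(d_\varphi)_{\varphi\in H_E}$ records the order $d_\varphi\in\mathbb Z$ of $\tau$ at the point $\varphi$ of $\operatorname{Spec}(O_E\otimes_kK)$. Fix $\psi\in H_E$ and a generator $\omega_\psi$ of the $\psi$-component of the de Rham realization, that is, of the completion of $\sigma^*M$ at $\psi$. Choose a family $\mathbf u=(u_\eta)$ of nonzero cycles $u_\eta\in H_{1,\rm Betti}(M^\eta,Q)$.

The comparison isomorphisms, recalled in §3, give a period $\int_{u_\eta}\omega_\psi^\eta$ at every place. At $\infty$ it lies in $\mathbb C_\infty$. At a finite place it lies in $\mathbb C_v((z_v-\zeta_v))$, and its valuation and absolute value are those of its leading coefficient. Put
$$\Lambda_v=\operatorname{Av}\log\Big|\int_{u_\eta}\omega^\eta_\psi\Big|_v,\qquad a_\psi(g)=\operatorname{Av}\,d_{\eta^{-1}g\eta\psi}\quad(g\in G).$$

For a class function $a$ on $G$, put $a^*(g)=a(g^{-1})$. Let
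$$Z(a,s)=-\sum_vZ_v(a,s)\log q_v,\qquad \mu(a)=\sum_v\mu_v(a)\log q_v$$
be the logarithmic derivative of the Artin $L$-function and the logarithmic Artin conductor, extended linearly from characters. A superscript $\infty$ means that the term $v=\infty$ is omitted.

Hartl and Singh show that $\Lambda_v=-Z_v(a_\psi,1)\log q_v$ for almost all $v$. Following Colmez, they define the divergent sum $\sum_v\Lambda_v$ to be [HS1, Convention 1.4]
$$\Sigma_\psi(\mathbf u)=\Lambda_\infty-Z^\infty(a_\psi^*,0)-\mu^\infty(a_\psi)+\sum_{v\ne\infty}\big(\Lambda_v+Z_v(a_\psi,1)\log q_v\big),\tag{1.1}$$
provided that $Z^\infty(a_\psi^*,s)$ has no pole at $s=0$. By the product formula in $K$, this does not depend on $\omega_\psi$.

They leave three questions open in [HS1, §1]. When is there no pole? Is $\Sigma_\psi=0$? What follows for a Faltings height of CM $A$-motives? The product formula $\Sigma_\psi=0$ is stated as a conjecture in [HS2, §17].

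### 1.2. Previous results

Over number fields, Colmez's conjecture was proved for abelian CM fields by Colmez and Obus [Col, Ob], and on average over CM types in [AGHM, YZ].

Over function fields, Hartl and Singh computed $\Lambda_v$ for all finite $v$ [HS1, Theorem 1.3]. They verified the product formula for the Carlitz motive [HS1, §2] and treated an example in genus one [HS2, §18].

The strongest result known to us is Wei's formula for the Taguchi height of CM Drinfeld modules [W1], proved through a Kronecker limit formula. As explained in [HS2], it gives the conjecture for Drinfeld modules, where $\Phi$ consists of a single embedding. Wei has also proved Chowla–Selberg formulas in higher dimension for subfields of cyclotomic extensions of $\mathbb F_q(t)$: at $\infty$ up to algebraic factors [W2], and for $v$-adic crystalline periods [W3].

Feng, Yun and Zhang [FYZ] prove a different analogue of Colmez's conjecture. It concerns volumes of moduli stacks of shtukas for étale Galois covers, and involves $L$-values at $s\ge2$.

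### 1.3. New results

Let $X$ be the smooth projective curve over $k$ with function field $E$. It need not be geometrically connected. Let $S$ be the set of its points above $\infty$, and put $U=X\smallsetminus S=\operatorname{Spec}O_E$. Write $e_x$ for the ramification index over $Q$ of $x\in X$, and $x(\varphi,v)$ for the place induced by $\iota_v\varphi$. For a $\mathbb Q$-divisor $D$ on $X$ put
$$\deg_\varphi D=\sum_v\frac{\operatorname{ord}_{x(\varphi,v)}D}{e_{x(\varphi,v)}}\,\deg v .$$
A place $x\mid v$ is induced by exactly $[E_x:Q_v]$ embeddings, so
$$\sum_{\varphi\in H_E}\deg_\varphi D=\deg D.\tag{1.2}$$

In §3 we attach a $\mathbb Q$-divisor $\operatorname{div}u$ on $X$ to every nonzero cycle $u$ of every $M^\eta$. On $U$ it measures the position of $u$ relative to the Betti lattice. On $S$ it is read off from the reduction of the rigid analytic trivialization. It does not involve $\psi$, it satisfies $\operatorname{div}(cu)=\operatorname{div}c+\operatorname{div}u$ for $c\in E^\times$, and its degree is independent of $u$ and $\eta$. It is canonical up to adding one divisor independent of $u$ and $\eta$, which affects none of the statements below.

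**Theorem A.** *The function $Z^\infty(a_\psi^*,s)$ never has a pole at $s=0$. For every family $\mathbf u$,*
$$\Sigma_\psi(\mathbf u)=\log q\cdot\operatorname{Av}\Big(\frac1r\deg\operatorname{div}u_\eta-\deg_{\eta\psi}\operatorname{div}u_\eta\Big).$$

This decides the product formula for every choice of cycles. There are two natural ways of choosing them coherently.

Call $\mathbf u$ *balanced* for $\psi$ if the mean of $\operatorname{div}u_\eta$ over $\{\eta:\eta\psi=\varphi\}$ is independent of $\varphi\in H_E$. Call $\mathbf u$ *compatible* if $u_{g\eta}$ equals $g(u_\eta)$ up to a root of unity of $E$, for all $\eta$ and all $g\in\operatorname{Aut}(Q_\infty^{\rm alg}/Q_\infty)$. The second notion is the analogue of Colmez's compatibility with complex conjugation. Compatible families always exist.

Following [BCPW], call $E$ a *CM field* if it has a subfield $E^+\supset Q$ in which $\infty$ splits completely and whose places above $\infty$ each have a unique extension to $E$.

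**Theorem B (product formula).** *If $\mathbf u$ is balanced for $\psi$, then $\Sigma_\psi(\mathbf u)=0$. That is, in the regularized sense,*
$$\prod_v\prod_{\eta\in G}\Big|\int_{u_\eta}\omega_\psi^\eta\Big|_v=1.$$
*Moreover:*

1. *After a finite constant extension of $K$, there is always a family that is balanced for all $\psi$ at once.*
2. *If $E=Q$, every family is balanced. If $E$ has one place above $\infty$, every compatible family is balanced.*
3. *If $E$ is a CM field and $\mathbf u$ is compatible, then $\Sigma_\psi(\mathbf u)=\Sigma_{\psi'}(\mathbf u)$ whenever $\psi$ and $\psi'$ agree on $E^+$.*
4. *If $E\ne Q$, there are families with $\Sigma_\psi(\mathbf u)\ne0$.*

Part (4) is elementary. It shows that the formula cannot hold for completely arbitrary cycles. The same issue arises over number fields, where Colmez uses compatible cycles and replaces $\int\omega_\psi$ by $(2\pi i\int\omega_\psi/\int\omega_{\bar\psi})^{1/2}$. Part (3) is the product formula for the corresponding ratios, and the case $E=Q$ of (2) accounts for $2\pi i$.

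Our height formula involves no choices. For $x\in S$ put
$$n_x(\eta)=\sum_{\varphi:\ x(\eta\varphi,\infty)=x}d_\varphi .$$
Suppose all $d_\varphi\in\{0,1\}$, identify $\Phi$ with $\{\varphi:d_\varphi=1\}$, and put $w=|\Phi|/r$. Assume the purity condition
$$n_x(\eta)=w\,[E_x:Q_\infty]\qquad(x\in S,\ \eta\in G).\tag{1.3}$$
It holds for every CM type of a CM field in the sense of [BCPW], that is, whenever $\Phi$ restricts bijectively to the embeddings of $E^+$.

The Hodge subspace $\mathrm{Fil}^1=\ker(\tau\bmod J)$ of $\sigma^*M/J\sigma^*M$ is spanned by the $\omega_\psi$ with $\psi\in\Phi$. Put $\omega=\bigwedge_{\psi\in\Phi}\omega_\psi$. For finite $v$, let $\mathcal M$ be the good model of $M^\eta$ at $\iota_v$. The determinant of the lattice $\mathrm{Fil}^1\cap(\sigma^*\mathcal M/J\sigma^*\mathcal M)$ defines a norm $\|\omega\|_{v,\eta}$. Let $\Delta$ be the absolute norm of the different of $O_E/A$, and define
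$$\|\omega\|_{\infty,\eta}=\Big(\frac{\Delta^{1/2}}{[H_{1,\rm Betti}(M^\eta,A):O_Eu_\eta]}\Big)^{w}\prod_{\psi\in\Phi}\Big|\int_{u_\eta}\omega_\psi^\eta\Big|_\infty ,$$
where the bracket is the generalized index. By (1.3) this is independent of $u_\eta$. For a CM abelian variety the same expression, with $w=\frac12$, is Faltings's norm $|\int\omega\wedge\bar\omega|^{1/2}$. We therefore define
$$h_{\rm Fal}(M)=-\operatorname{Av}\sum_v\log\|\omega\|_{v,\eta}.$$

**Theorem C (height formula).** *With $a_\Phi=\sum_{\psi\in\Phi}a_\psi$,*
$$h_{\rm Fal}(M)=-Z^\infty(a_\Phi,0)-\tfrac12\,\mu^\infty(a_\Phi).$$

This has exactly the shape of Colmez's conjectural formula. For $|\Phi|=1$ the first term is $-\frac1r\zeta'_{O_E}(0)/\zeta_{O_E}(0)$, as in Wei's theorem. Finally, we determine the CM types to which these theorems apply.

**Proposition D.** *A pair $(E,\Phi)$ is the CM type of some $M$ as in §1.1, for some $K$, if and only if $n_x(\eta)$ is independent of $\eta$ for each $x\in S$.*

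### 1.4. Method

Brownawell, Chang, Papanikolas and Wei [BCPW] describe a motive with an arbitrary CM type $\Xi$ by a divisor $W$ and a *shtuka function* $h$ on the curve of the CM field:
$$\operatorname{div}h=W^{(1)}-W+\Xi-I .$$
Here $I$ is the reduction of $\Xi$ at infinity. Their construction builds on work of Anderson, Thakur [Th] and Sinha [Si], and they use it to study periods modulo algebraic numbers.

We extend this equation to the surface $X\times Y$, where $Y$ is the curve of $K$, and intersect it with all Frobenius twists of the graph of $\psi$. Locally, a telescoping argument in the style of Tate computes the absolute value of each period. Globally, the same telescoping produces Weil's intersection-theoretic expression [We] for $Z(a_\psi,s)$. The Hodge index theorem evaluates the boundary term.

## 2. The shtuka equation on a surface

### 2.1. The equation

The ring $O_E\otimes_kK$ is a product of Dedekind domains, which $\sigma$ permutes transitively. The module $M$ is torsion-free over it, and $\tau$ shows that $M$ has the same rank on each factor. Counting ranks over $A\otimes_kK$ shows that $M$ is a line bundle on $U_K$.

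Fix an extension $\overline M$ of $M$ to a line bundle on $X_K$. Choose a rational section $m$ of $\overline M$, nonzero on each component, such that $\sigma^*m$ generates $\sigma^*M$ at the finitely many points $\varphi\in H_E$. From now on $\omega_\varphi$ is the germ of $\sigma^*m$ at $\varphi$. Define the shtuka function $h$ by
$$\tau(\sigma^*m)=hm.$$

Let $Y$ be the smooth projective curve over $k$ with function field $K$. Put $T=X\times_kY$ and $\sigma=\mathrm{id}\times\mathrm{Frob}_q$. The words *horizontal* and *vertical* refer to $T\to Y$. Each $\varphi\in H_E$ is a morphism $Y\to X$ with graph $\Gamma_\varphi\subset T$. Put $\Xi=\sum d_\varphi\Gamma_\varphi$.

**Lemma 2.1.** *There are a horizontal divisor $I$ supported on $S\times Y$ and a $\mathbb Q$-divisor $W$ on $T$ with generic fibre $\operatorname{div}m$, such that*
$$\operatorname{div}h=\sigma^*W-W+\Xi-I\quad\text{on }T.\tag{2.1}$$

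*Proof.* The rational map $\tau:\sigma^*\overline M\to\overline M$ has divisor $\Xi_K-I_K$, with $I_K$ supported on $S_K$. Let $I$ and $W_0$ be the closures of $I_K$ and $\operatorname{div}m$. Then
$$V=\operatorname{div}h-(\sigma^*W_0-W_0+\Xi-I)$$
is vertical. On the components of any fibre of $T\to Y$, the map $\sigma^*$ acts as $q$ times a permutation. Hence $\sigma^*-1$ is bijective on vertical $\mathbb Q$-divisors. Take $W=W_0+(\sigma^*-1)^{-1}V$. ∎

### 2.2. Local intersection numbers

Fix $v$ and $\eta$, and embed $K$ in $\mathbb C=\mathbb C_v$ by $\iota_v\eta$. Let $R$ be the valuation ring of $\mathbb C$, and identify its residue field with $\bar k\subset\mathbb C$. A bar denotes reduction of points and divisors from $X(\mathbb C)$ to $X(\bar k)$. A superscript $(n)$ denotes the $n$-th Frobenius twist, so that $f^{(1)}(P^{(1)})=f(P)^q$. We write $D(P)$ for the multiplicity of a divisor $D$ at $P$.

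For each closed point $x\in X$ choose a uniformizer $y=y_x\in E$. If $p\in X(\bar k)$ lies over $x$, then $y$ identifies the residue disc $\mathbb D_p=\{P:\bar P=p\}$ with the open unit disc, and $p$ is its centre. For $P\in\mathbb D_p$ put $\rho(P)=v(y(P))$, so that $\rho(P^{(n)})=q^n\rho(P)$. For $P\ne P'$ put
$$\langle P,P'\rangle=\begin{cases}v\big(y(P)-y(P')\big)&\text{if }\bar P=\bar P',\\0&\text{otherwise.}\end{cases}$$

A point $P\in X(\mathbb C)$ and the embedding of $K$ define a morphism $\operatorname{Spec}R\to T$. Let $D$ be a divisor on $T$ with $P\notin\operatorname{supp}D_{\mathbb C}$. Define $i(D,P)$ to be the valuation of the pullback of a local equation of $D$, and extend $\mathbb Q$-linearly. Then
$$i(\operatorname{div}h,P)=v(h(P)),\qquad i(\sigma^*D,P^{(1)})=q\,i(D,P),\tag{2.2}$$
$$i(D,P)=\sum_{P'}D_{\mathbb C}(P')\langle P,P'\rangle+\gamma_D(\bar P).\tag{2.3}$$
Here $\gamma_D$ comes from the vertical part of $D$, and vanishes if $D$ is horizontal.

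Let $P_\varphi\in X(\mathbb C)$ be the point $\iota_v\eta\varphi$, so that $\Xi_{\mathbb C}=\sum d_\varphi P_\varphi$. In local computations we write
$$p=\bar P_\psi,\qquad x=x(\eta\psi,v),\qquad e=e_x.$$
Every $P_\varphi$ with reduction over $x$ has $\rho(P_\varphi)=1/e$, and $I_{\mathbb C}$ is supported on centres of discs. So if $\bar P$ lies over $x$, then
$$i(\Xi,P)=\bar\Xi(\bar P)\min\{\rho(P),1/e\}\quad\text{when }\rho(P)\ne1/e,\qquad i(I,P)=I_{\mathbb C}(\bar P)\rho(P).\tag{2.4}$$

Define the following numbers, which depend on $(v,\eta,\psi)$:
$$\alpha_n=\frac{\bar\Xi(p^{(n)})}e,\qquad\beta_n=\frac{I_{\mathbb C}(p^{(n)})}e\qquad(n\in\mathbb Z),$$
$$\partial=\sum_{\varphi\ne\psi}\langle P_\varphi,P_\psi\rangle,\qquad\kappa=\sum_{\varphi\ne\psi}(d_\psi-d_\varphi)\langle P_\varphi,P_\psi\rangle .$$
The sequences $\alpha_n$ and $\beta_n$ are periodic, and $\beta_n=0$ for $v\ne\infty$.

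On $\mathbb D_p$, the function $z_v-\zeta_v$ is a series in $R[[y]]$ of Weierstrass degree $e$. Its zeros are the $P_\varphi$ lying in $\mathbb D_p$, and they are simple because $E/Q$ is separable. Weierstrass preparation gives
$$v\big(z_v(P)-\zeta_v\big)=\sum_\varphi\langle P,P_\varphi\rangle\qquad(P\in\mathbb D_p).\tag{2.5}$$
It follows that
$$\partial=v\Big(\frac{dz_v}{dy}(P_\psi)\Big)=\frac{\operatorname{ord}_x\mathfrak D}{e},\tag{2.6}$$
where $\mathfrak D$ is the different of $X\to C$.

**Lemma 2.2.** *Put $a=a_\psi$. For every $v$, including $\infty$, and for $\operatorname{Re}s>0$,*
$$\sum_{n\ge1}(\operatorname{Av}\alpha_n)q^{-ns}=Z_v(a,s),\qquad\sum_{n\ge1}(\operatorname{Av}\alpha_{-n})q^{-ns}=Z_v(a^*,s),\qquad\operatorname{Av}\kappa=\mu_v(a).$$

*Proof.* Let $G_v^0\subset G_v\subset G$ be the inertia and decomposition groups of $\iota_v$, and let $\mathrm{Fr}\in G_v$ be an arithmetic Frobenius. Write $a(\mathrm{Fr}^j)$ for the mean of $a$ on $\mathrm{Fr}^jG_v^0$. By the definition of the Euler factor,
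$$Z_v(a,s)=\sum_{j\ge1}a(\mathrm{Fr}^j)q_v^{-js}.$$

All the $\bar P_\varphi$ have the same image in $C(\bar k)$, so $\alpha_n=0$ unless $n=j\deg v$ for some $j\in\mathbb Z$. In that case $\bar P_\varphi=p^{(n)}$ if and only if $\eta\varphi\in\mathrm{Fr}^jG_v^0\eta\psi$, and this set has $e$ elements. Thus $\alpha_n$ is the mean of $d_{\eta^{-1}g\eta\psi}$ over $g\in\mathrm{Fr}^jG^0_v$. Hence $\operatorname{Av}\alpha_n=a(\mathrm{Fr}^j)$, which gives the first two formulas.

Let $\pi\in K$ be a uniformizer at $\iota_v$, and put $\delta(g)=v(\iota_v(g\pi-\pi))$ for $1\ne g\in G_v^0$. The definition of the Artin conductor [Se, VI, §2] reads
$$\mu_v(a)=\sum_{1\ne g\in G^0_v}\delta(g)\big(a(1)-a(g)\big).$$
We claim that, for $\varphi\ne\psi$,
$$\langle P_\varphi,P_\psi\rangle=\sum_{g\in G_v^0,\ g\eta\psi=\eta\varphi}\delta(g).$$
Both sides vanish if $\bar P_\varphi\ne p$. Otherwise write $\eta\psi(y)=F(\pi)$, with $F$ a power series over $\bar k$. Its order is the ramification index of $K$ over $\eta\psi(E)$, which is the number of $g$ in the sum. The corresponding elements $g\pi$ are distinct roots of $F-\eta\varphi(y)$, so they are all its roots in the open unit disc. Weierstrass preparation and evaluation at $\pi$ prove the claim.

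Therefore $\kappa=\sum_{1\ne g\in G_v^0}\delta(g)(d_\psi-d_{\eta^{-1}g\eta\psi})$. Averaging over $\eta$ gives the third formula. ∎

## 3. Periods and the divisor of a cycle

### 3.1. The comparison isomorphisms

We recall the comparison isomorphisms in terms of $m$. For their construction see [HJ] at $\infty$ and [HK] at finite places. Our conventions are those of [HS1, §§1–3].

Let $u\ne0$ be a cycle of $M^\eta$, that is, a $Q$-linear form on the $E$-line $H^1_{\rm Betti}(M^\eta,Q)$. There is a unique $\lambda$ in this line such that
$$u(c\lambda)=\operatorname{Tr}_{E/Q}(c)\qquad(c\in E).$$
Define a fractional ideal $\mathfrak a$ of $O_E$ by $H^1_{\rm Betti}(M^\eta,A)=\mathfrak a^{-1}\lambda$.

**The place $\infty$.** Let $\mathbb T=O_E\widehat\otimes_k\mathbb C_\infty$. This is the algebra of the affinoid $\mathcal U$ obtained from $X_{\mathbb C}$ by removing the residue discs over $S$. The Betti lattice is the module of $\tau$-invariants in $M^\eta\otimes\mathbb T$. Uniformizability says that $H^1_{\rm Betti}(M^\eta,A)\otimes_{O_E}\mathbb T=M^\eta\otimes\mathbb T$. Invariants extend meromorphically to $U_{\mathbb C}^{\rm an}$. So $\lambda=fm$ with $f$ meromorphic on $U^{\rm an}_{\mathbb C}$, and
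$$\operatorname{div}f+W_{\mathbb C}=\operatorname{div}\mathfrak a\quad\text{on }\mathcal U.\tag{3.1}$$

**A finite place $v$.** The $v$-adic realization is the module of $\tau$-invariants in the $v$-adic completion of $M^\eta\otimes_KK^{\rm sep}$, and it generates that completion. It is identified $O_E$-linearly with $H^1_{\rm Betti}(M^\eta,A)\otimes_AA_v$. So the image of $\lambda$ is $fm$, where $f$ consists of one Laurent series in $\mathbb C_v((y))$ at each $p'\in X(\bar k)$ above $v$. If $p'$ lies over $x'\in X$, then
$$\operatorname{ord}_{p'}f+W_{\mathbb C}(p')=\operatorname{ord}_{x'}\mathfrak a.\tag{3.2}$$
These series define meromorphic functions on the discs $\mathbb D_{p'}$.

In both cases, invariance under $\tau$ means
$$f=h\,f^{(1)}.\tag{3.3}$$
In both cases the de Rham comparison sends $\lambda$ to the expansions of $\tau^{-1}\lambda=f^{(1)}\sigma^*m$ at the points $P_\varphi$. Under $E\otimes_Q\mathbb C((z_v-\zeta_v))=\prod_\varphi\mathbb C((z_v-\zeta_v))$, the trace is the sum of the coordinates. Hence
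$$\int_u\omega_\psi^\eta=\frac1{f^{(1)}}\quad\text{at }P_\psi.\tag{3.4}$$
This means the value at $P_\psi$ if $v=\infty$, and the Laurent expansion in $z_v-\zeta_v$ at $P_\psi$ if $v\ne\infty$.

### 3.2. The divisor of a cycle

Take $v=\infty$. On each component of $X_{\mathbb C}$, scale $f$ to have Gauss norm $1$ and reduce it. This gives a rational function $\bar f$ on $X_{\bar k}$, defined up to a nonzero constant on each component. We need the following standard facts.

**Lemma 3.1.** *Let $p'\in X(\bar k)$. There is a constant $\gamma$ such that*
$$v(f(P))=\gamma+\operatorname{ord}_{p'}(\bar f)\,\rho(P)$$
*for all $P\in\mathbb D_{p'}$ with $\rho(P)$ sufficiently small. If $p'$ does not lie over $S$, then $\operatorname{ord}_{p'}\bar f$ is the number of zeros minus the number of poles of $f$ in $\mathbb D_{p'}$.*

*Proof.* Work on the component containing $p'$. Choose a nonconstant $t\in A$ and let $\mathcal U'=\{|t|\le q\}$. This affinoid contains $\mathcal U$ and every point with $\rho$ sufficiently small. On it, $f$ is a quotient of analytic functions. So we may assume that $f$ is analytic on $\mathcal U'$, with Gauss norm $1$ on $\mathcal U$.

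If $p'$ does not lie over $S$, then $f$ expands in $R[[y]]$, and the expansion reduces to that of $\bar f$. Both assertions follow from the Newton polygon.

If $p'$ lies over $S$, write $f=f_0+f_1$ with $f_0\in O_E\otimes\mathbb C$ and $\sup_{\mathcal U'}|f_1|<1$. Then $f_0$ expands in $R[[y]][1/y]$ with reduction $\bar f$, so the formula holds for $f_0$. As $\rho(P)\to0$ we have $|f_0(P)|\to1$, so eventually $|f(P)|=|f_0(P)|$. ∎

Let $\overline W$ be the reduction of $W_{\mathbb C}$, and put
$$b=\operatorname{div}\bar f+\overline W\in\operatorname{Div}(X_{\bar k}).$$
This is the divisor of the reduction of $\lambda$. It does not depend on $m$, because reduction commutes with taking the divisor of a rational function.

**Definition 3.2.** Put $\operatorname{div}u=\sum_{x\in X}\operatorname{ord}_x(u)\,x$, where
$$\operatorname{ord}_x(u)=-\frac1{\deg x}\sum_{p'\text{ over }x}b(p').$$

By (3.1) and Lemma 3.1,
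$$\operatorname{ord}_x(u)=-\operatorname{ord}_x\mathfrak a\quad(x\notin S),\qquad\deg\operatorname{div}u=-\deg b=-\deg\overline M.\tag{3.5}$$
Replacing $u$ by $cu$ replaces $\lambda$ by $c^{-1}\lambda$, so $\operatorname{div}(cu)=\operatorname{div}c+\operatorname{div}u$. Twisting $\overline M$ by a divisor on $S_K$ that has degree $n$ over $x$ changes $\operatorname{ord}_x(u)$ by $-n/\deg x$, independently of $u$ and $\eta$.

## 4. The absolute values of the periods

Fix $(v,\eta)$ and $u=u_\eta$, and let $f$ be as in §3.1. On the residue discs over $v$ define
$$\nu(P)=v\big(f^{(1)}(P)\big)+i(\sigma^*W,P).$$
Call $P$ *general* if none of its twists is a centre, a zero or pole of $f$ or $h$, or a point of $W_{\mathbb C}$ or $\Xi_{\mathbb C}$. Only countably many points are excluded, so general points are dense.

For general $P$, formula (2.2) gives $\nu(P^{(1)})=q\big(v(f(P))+i(W,P)\big)$. Substituting (3.3) and (2.1), we obtain the basic recursion
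$$q^{-1}\nu(P^{(1)})=\nu(P)+i(\Xi-I,P).\tag{4.1}$$
At a finite place we solve it from the centres of the discs. At $\infty$ we solve it from their boundaries.

**Proposition 4.1.** *For $v\ne\infty$,*
$$v\Big(\int_u\omega_\psi^\eta\Big)=i(\sigma^*W,P_\psi)+\frac{\operatorname{ord}_x(u)}e+\sum_{n\ge1}\frac{\alpha_n}{q^n}-\kappa .$$

*Proof.* Let $P\in\mathbb D_p$ be general. The divisor $I$ does not contribute at $v$, so (4.1) gives
$$\nu(P)=q^{-N}\nu(P^{(N)})-\sum_{n=0}^{N-1}q^{-n}i(\Xi,P^{(n)}).$$
As $N\to\infty$, the points $P^{(N)}$ approach the finitely many centres over $x$. By (2.3), (3.2) and (3.5),
$$\nu(P^{(N)})=-\operatorname{ord}_x(u)\,q^N\rho(P)+O(1).$$
Now take $P$ close to $P_\psi$. Then $\rho(P)=1/e$, and (2.4) gives $i(\Xi,P^{(n)})=\alpha_n$ for $n\ge1$. Letting $N\to\infty$,
$$-\nu(P)=\frac{\operatorname{ord}_x(u)}e+\sum_{n\ge1}\frac{\alpha_n}{q^n}+\sum_\varphi d_\varphi\langle P,P_\varphi\rangle .$$
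By (2.5), for $P$ close enough to $P_\psi$ the last sum equals $d_\psi\,v(z_v(P)-\zeta_v)-\kappa$. Hence
$$v\big(1/f^{(1)}(P)\big)-d_\psi\,v\big(z_v(P)-\zeta_v\big)$$
is constant for general $P$ near $P_\psi$, and equals the right side of the proposition. So $1/f^{(1)}$ has order $d_\psi$ at $P_\psi$, and its leading coefficient has the stated valuation. Now apply (3.4). ∎

Together with Lemma 2.2, this is a form of [HS1, Theorem 1.3]. The infinite place is new.

**Proposition 4.2.** *Let $v=\infty$. For every $p'\in X(\bar k)$ over $S$,*
$$b(p')-b(p'^{(-1)})=(\bar\Xi-I_{\mathbb C})(p').\tag{4.2}$$
*The series $\Theta(s)=\sum_{n\ge1}(\alpha_{-n}-\beta_{-n})q^{-ns}$ is a rational function of $q^s$ that is regular at $s=0$, and*
$$v\Big(\int_u\omega_\psi^\eta\Big)=i(\sigma^*W,P_\psi)+\frac{\operatorname{ord}_x(u)}e-\Theta(0).$$

*Proof.* Every point of $S$ equals $x(\eta\psi,\infty)$ for some $\psi$, so it suffices to consider $p'$ over $x$. By Lemma 3.1 and (2.3), there are constants $c(p')$ such that
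$$\nu(P)=c(p')+b(p'^{(-1)})\rho(P)$$
for $P\in\mathbb D_{p'}$ with $\rho(P)$ small. By (2.4),
$$i(\Xi-I,P)=(\bar\Xi-I_{\mathbb C})(p')\,\rho(P)\qquad\text{if }\rho(P)<1/e.\tag{4.3}$$

Insert both formulas in (4.1). Comparing the coefficients of $\rho(P)$ gives (4.2). Comparing constant terms gives $c(p'^{(1)})=q\,c(p')$. Since $p'$ has a finite Frobenius orbit, $c(p')=0$. Thus, for some $\rho_0>0$,
$$\nu(P)=b(\bar P^{(-1)})\,\rho(P)\tag{4.4}$$
for all general $P$ with $\bar P$ over $x$ and $\rho(P)<\rho_0$.

By (4.1), (4.2) and (4.3), if (4.4) holds at a general point $P$ with $\rho(P)<1/e$, then it holds at $P^{(1)}$. By induction it holds for all general $P$ with $\rho(P)<q/e$. Letting $P\to P_\psi$ gives $\nu(P_\psi)=b(p^{(-1)})/e$. By (3.4),
$$v\Big(\int_u\omega_\psi^\eta\Big)=i(\sigma^*W,P_\psi)-\frac{b(p^{(-1)})}e .$$

Put $b_n=b(p^{(-n)})$. This sequence is periodic, with mean $-\operatorname{ord}_x(u)$. By (4.2),
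$$e\,\Theta(s)=\sum_{n\ge1}(b_n-b_{n+1})q^{-ns}=b_1-(q^s-1)\sum_{n\ge1}b_nq^{-ns}.$$
So $\Theta$ is regular at $0$, and $e\,\Theta(0)=b(p^{(-1)})+\operatorname{ord}_x(u)$. The formula follows. ∎

## 5. The global identity and the proof of Theorem A

A point $\xi\in X(K)$ defines a section $s_\xi:Y\to T$. For a $\mathbb Q$-divisor $D$ on $T$ put
$$\operatorname{ht}_D(\xi)=\frac1{|G|}\deg s_\xi^*\mathcal O(D),$$
with the degree taken over $k$. This vanishes for principal $D$. Since $\sigma\circ s_{\xi^{(1)}}=s_\xi\circ\mathrm{Frob}_q$,
$$\operatorname{ht}_{\sigma^*D}(\xi^{(1)})=q\operatorname{ht}_D(\xi).\tag{5.1}$$
If $\xi\notin\operatorname{supp}D_K$, then
$$\operatorname{ht}_D(\xi)=\sum_v\deg v\cdot\operatorname{Av}\,i(D,\iota_v\eta\xi).\tag{5.2}$$
We regard $\psi$ as a point of $X(K)$.

**Lemma 5.1.** *For fixed $D$, the sequence $q^{-n}\operatorname{ht}_D(\psi^{(n)})$ differs by $O(q^{-n/2})$ from a periodic sequence with mean $\frac1r\deg D_K$.*

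*Proof.* Over $\bar k$, write $X=\coprod_{i=1}^{\ell}X_i$ and $Y=\coprod_{j=1}^{\ell'}Y_j$ as unions of connected components. The morphism $\psi^{(n)}$ maps $Y_j$ to some $X_{i(j,n)}$, with degree
$$N=q^n\cdot\frac{|G|}r\cdot\frac{\ell}{\ell'}.$$
For fixed $j$, the index $i(j,n)$ runs cyclically through all $\ell$ values as $n$ increases.

On $X_i\times Y_j$ let $\Gamma$ be the graph of this morphism, and put $F=X_i\times\mathrm{pt}$ and $F'=\mathrm{pt}\times Y_j$. Then
$$\Gamma\cdot F=1,\qquad\Gamma\cdot F'=N,\qquad\Gamma^2=N(2-2g_{X_i}).$$
So $\Gamma_0=\Gamma-NF-F'$ is orthogonal to $F$ and $F'$, and $\Gamma_0^2=-2g_{X_i}N$.

By the Hodge index theorem, the intersection form is negative semidefinite on the orthogonal complement of $F$ and $F'$. Apply the Cauchy–Schwarz inequality to $\Gamma_0$ and the projection of $D$ to this complement. It gives $D\cdot\Gamma_0=O(\sqrt N)$, and hence
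$$D\cdot\Gamma=N\,(D\cdot F)+O(\sqrt N).$$
For each $j$ and each point $\mathrm{pt}\in Y_j$, we have $\sum_iD\cdot(X_i\times\mathrm{pt})=\deg D_K$. Now sum over $j$, divide by $q^n|G|$, and average over $n$ modulo $\ell$. ∎

**Proposition 5.2.** *The function $Z^\infty(a_\psi^*,s)$ is regular at $s=0$, and*
$$Z^\infty(a_\psi^*,0)=\Big(\frac{\deg\overline M}r-\operatorname{ht}_{\sigma^*W}(\psi)\Big)\log q+\operatorname{Av}\Theta(0)\,\log q_\infty.\tag{5.3}$$

*Proof.* Put $a=a_\psi$ and $c_n=q^{-n}\operatorname{ht}_{\sigma^*W}(\psi^{(n)})$. By (5.1), $c_{n+1}=q^{-n}\operatorname{ht}_W(\psi^{(n)})$. So (2.1) gives
$$c_{n+1}-c_n=q^{-n}\operatorname{ht}_{\Xi-I}(\psi^{(n)})\qquad(n\ge0).\tag{5.4}$$
The $c_n$ are bounded by Lemma 5.1. For real $s<0$ define
$$B(s)=\sum_{n\ge0}(c_{n+1}-c_n)q^{ns}=-c_0+(1-q^s)\sum_{n\ge0}c_{n+1}q^{ns}.$$
The generic fibre of $\sigma^*W$ has degree $\deg\overline M$, so Lemma 5.1 gives
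$$\lim_{s\to0^-}B(s)=\frac{\deg\overline M}r-c_0.\tag{5.5}$$
We now compute $B(s)$ from (5.4).

*The contribution of $\Xi$ for $n\ge1$.* By (5.2) and (2.4),
$$\operatorname{ht}_\Xi(\psi^{(n)})=\sum_v\deg v\cdot\operatorname{Av}\alpha_n .$$
Since $1-s>1$, the following double series converges absolutely, and Lemma 2.2 gives
$$\log q\sum_{n\ge1}\operatorname{ht}_\Xi(\psi^{(n)})\,q^{-n(1-s)}=\sum_vZ_v(a,1-s)\log q_v=-Z(a,1-s).$$

*The contribution of $\Xi$ for $n=0$.* The normal bundle of $\Gamma_\psi$ is the pullback of the tangent bundle of $X$. By the Riemann–Hurwitz formula, (2.6) and (1.2),
$$\operatorname{ht}_{\Gamma_\psi}(\psi)=-(2g_C-2)-\frac{\deg\mathfrak D}r=-(2g_C-2)-\sum_v\deg v\cdot\operatorname{Av}\partial .$$
Apply (5.2) to the other $\Gamma_\varphi$. Since $d_\psi=a(1)$ and $\operatorname{Av}\kappa=\mu_v(a)$, we get
$$\operatorname{ht}_\Xi(\psi)\log q=-(2g_C-2)\,a(1)\log q-\mu(a).$$

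Weil's functional equation (see [We], or [HS1, Convention 1.4]) states that
$$Z(a^*,s)=-Z(a,1-s)-(2g_C-2)\,a(1)\log q-\mu(a).$$
Thus the total contribution of $\Xi$ to $B(s)\log q$ is exactly $Z(a^*,s)$.

*The contribution of $I$.* Only $v=\infty$ occurs. In the rest of the proof, $\alpha_n$ and $\beta_n$ refer to this place. By (2.4),
$$q^{-n}\operatorname{ht}_I(\psi^{(n)})=\deg\infty\cdot\operatorname{Av}\beta_n\qquad(n\ge0).$$
Therefore
$$B(s)\log q=Z(a^*,s)-\log q_\infty\sum_{n\ge0}(\operatorname{Av}\beta_n)q^{ns}.$$

Since $\beta_n$ is periodic, $\sum_{n\ge0}\beta_nq^{ns}=-\sum_{n\ge1}\beta_{-n}q^{-ns}$ as rational functions of $q^s$. Lemma 2.2 gives, again as rational functions,
$$Z(a^*,s)=Z^\infty(a^*,s)-\log q_\infty\sum_{n\ge1}(\operatorname{Av}\alpha_{-n})q^{-ns}.$$
Combining these identities,
$$B(s)\log q=Z^\infty(a^*,s)-\operatorname{Av}\Theta(s)\,\log q_\infty .$$
The rational function $B$ is regular at $0$ by (5.5), and $\Theta$ is regular at $0$ by Proposition 4.2. Hence so is $Z^\infty(a^*,s)$. Evaluating at $s=0$ gives (5.3). ∎

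**Proof of Theorem A.** The absence of a pole has just been proved. For every $v$ put
$$t_v=\operatorname{Av}\Big(i(\sigma^*W,P_\psi)+\frac{\operatorname{ord}_x(u_\eta)}e\Big)\log q_v .$$
Almost all $t_v$ vanish. By (5.2) and the definition of $\deg_\varphi$,
$$\sum_vt_v=\Big(\operatorname{ht}_{\sigma^*W}(\psi)+\operatorname{Av}\deg_{\eta\psi}\operatorname{div}u_\eta\Big)\log q .$$
Propositions 4.1 and 4.2, with Lemma 2.2, give
$$\Lambda_v+Z_v(a_\psi,1)\log q_v=-t_v+\mu_v(a_\psi)\log q_v\quad(v\ne\infty),$$
$$\Lambda_\infty=-t_\infty+\operatorname{Av}\Theta(0)\log q_\infty .$$
Substitute these in (1.1). The conductor terms cancel, and (5.3) gives
$$\Sigma_\psi(\mathbf u)=-\sum_vt_v+\operatorname{Av}\Theta(0)\log q_\infty-Z^\infty(a^*_\psi,0)=-\Big(\frac{\deg\overline M}r+\operatorname{Av}\deg_{\eta\psi}\operatorname{div}u_\eta\Big)\log q .$$
By (3.5), $-\deg\overline M=\deg\operatorname{div}u_\eta$ for every $\eta$. ∎

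**Example.** The following case checks the signs and the role of $a^*$. Let $A=k[t]$, let $\vartheta$ be the image of $t$ in $K$, and let $M$ be the motive of the Drinfeld module $t\mapsto\vartheta+\tau^\ell$. Then $E=\mathbb F_{q^\ell}(t)$, and $h=(t-\vartheta,1,\dots,1)$ on the $\ell$ components of $X_K$.

Equation (3.3) gives $f=(f_0,f_0^{(1)},\dots,f_0^{(\ell-1)})$ with $f_0=(t-\vartheta)f_0^{(\ell)}$. For a generator of the Betti lattice, the periods $1/f_0^{(j)}(\vartheta)$, $1\le j\le\ell$, have logarithmic absolute value $\frac{q^j}{q^\ell-1}\log q$. The corresponding $a_\psi^*$ is the indicator function of the $j$-th power of Frobenius. So
$$Z^\infty(a^*_\psi,s)=-\log q\sum_{n\ge1,\ n\equiv j\ (\ell)}q^{n(1-s)},$$
whose value at $s=0$ is also $\frac{q^j}{q^\ell-1}\log q$.

## 6. Proof of Theorem B

Put $\varepsilon_\varphi(D)=\frac1r\deg D-\deg_\varphi D$. This is linear in $D$, and $\sum_\varphi\varepsilon_\varphi=0$ by (1.2). Theorem A says that
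$$\Sigma_\psi(\mathbf u)=\log q\cdot\operatorname{Av}\,\varepsilon_{\eta\psi}(\operatorname{div}u_\eta).\tag{6.1}$$
If $\mathbf u$ is balanced with common mean $D$, the right side is $\frac{\log q}r\sum_\varphi\varepsilon_\varphi(D)=0$.

**(1)** Start with any family $(u_\eta)$. The $\mathbb Q$-divisors $\operatorname{div}u_1-\operatorname{div}u_\eta$ have degree $0$, and the degree zero class group of $E$ is finite. So there are $N\ge1$ and $c_\eta\in E^\times$ with
$$\operatorname{div}c_\eta=N(\operatorname{div}u_1-\operatorname{div}u_\eta).$$
Let $K'$ be the constant extension of $K$ of degree $N$. It is Galois over $Q$. Each $\eta$ has $N$ extensions $\eta'$ to $K'$, and they all give the same motive over $\mathbb C_\infty$.

Put $u_{\eta'}=c_\eta u_\eta$ for one extension, and $u_{\eta'}=u_\eta$ for the others. The mean of $\operatorname{div}u_{\eta'}$ over the extensions of any $\eta$ is then $\operatorname{div}u_1$. So this family is balanced for every $\psi$.

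**Compatible families.** An element $g\in\operatorname{Aut}(Q_\infty^{\rm alg}/Q_\infty)$ acts isometrically on $\mathbb C_\infty$. It carries cycles of $M^\eta$ to cycles of $M^{g\eta}$, $E$-linearly. It changes $b$ by permuting the points over each $x\in X$. Hence
$$\operatorname{div}g(u)=\operatorname{div}u.$$
In particular, if $g\eta=\eta$ then $g(u)=cu$ with $\operatorname{div}c=0$, so $c$ is a root of unity. Choosing one cycle for each coset $G_\infty\eta$ and transporting it therefore gives a compatible family. In every compatible family, $\operatorname{div}u_\eta$ is constant on each coset $G_\infty\eta$.

**(2)** If $E=Q$, then $H_E$ has one element and there is nothing to check. If $S$ is a single point, then $G_\infty$ acts transitively on $H_E$. Each coset $G_\infty\eta$ then meets all the sets $\{\eta':\eta'\psi=\varphi\}$ in the same number of elements. So compatible families are balanced.

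**(3)** For a compatible family we may replace $\varepsilon_{\eta\psi}$ in (6.1) by the mean of $\varepsilon_\varphi$ over the orbit $G_\infty\eta\psi$. This orbit consists of the embeddings inducing $x(\eta\psi,\infty)$. For a CM field, that place is determined by the restriction of $\eta\psi$ to $E^+$. So $\Sigma_\psi(\mathbf u)$ depends only on $\psi|_{E^+}$.

**(4)** Choose a finite place $v$ that splits completely in $E$. Put $x=x(\psi,v)$, and let $x'\ne x$ be another place above $v$. Choose $N\ge1$ and $c\in E^\times$ with $\operatorname{div}c=N(x-x')$. Then $\varepsilon_\psi(\operatorname{div}c)=-N\deg v\ne0$. Replacing $u_1$ by $cu_1$ therefore changes $\Sigma_\psi$. ∎

## 7. Proof of Theorem C

We add a subscript $\psi$ to $\kappa$, $\partial$ and $\Theta$.

**Finite places.** Fix $(v,\eta)$ with $v\ne\infty$. Over a finite extension of the completion of $K$, the vertical coefficients of $W$ become integers. By (2.1), $\mathcal M=\mathcal O(W)m$ is then a model of $M$ on which $\tau$ has divisor $\Xi$. It is therefore a good model.

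Good models are unique. Indeed, the relative elementary divisors of two of them along the special fibre are multiplied by $q$ under $\sigma^*$ and preserved by $\tau$, so they vanish.

Extend scalars to $R$. The module $H=\sigma^*\mathcal M/J\sigma^*\mathcal M$ is free of rank one over
$$O_E\otimes_AR=\prod_{p'}R[y]/(F_{p'}),\qquad F_{p'}=\prod_{\bar P_\varphi=p'}\big(y-y(P_\varphi)\big).$$
Let $(\epsilon_\varphi)$ be the eigencomponents of a generator. Then $\omega_\varphi$ is $\epsilon_\varphi$ times a scalar of valuation $i(\sigma^*W,P_\varphi)$.

The lattice $\mathrm{Fil}^1\cap H$ consists of the elements whose $\varphi$-components vanish for all $\varphi\notin\Phi$. In the factor $p'$ it has the basis
$$y^j\prod_{\varphi\notin\Phi,\ \bar P_\varphi=p'}\big(y-y(P_\varphi)\big),\qquad0\le j<\#\{\psi\in\Phi:\bar P_\psi=p'\}.$$
By Vandermonde's formula, the determinant of the resulting basis with respect to $(\epsilon_\psi)_{\psi\in\Phi}$ has valuation
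$$\sum_{\psi\in\Phi,\ \varphi\notin\Phi}\langle P_\psi,P_\varphi\rangle+\frac12\sum_{\psi,\varphi\in\Phi,\ \psi\ne\varphi}\langle P_\psi,P_\varphi\rangle=\frac12\sum_{\psi\in\Phi}(\kappa_\psi+\partial_\psi).$$
Hence
$$-\log\|\omega\|_{v,\eta}=\sum_{\psi\in\Phi}\Big(i(\sigma^*W,P_\psi)-\frac{\kappa_\psi+\partial_\psi}2\Big)\log q_v.\tag{7.1}$$
Average over $\eta$ and sum over the finite places. By Lemma 2.2, the $\kappa$ terms contribute $-\frac12\mu^\infty(a_\Phi)$. By (2.6) and (1.2), the $\partial$ terms contribute $-\frac w2\log\Delta$.

**The place $\infty$.** Write $u=u_\eta$. The Betti cohomology lattice is $\mathfrak a^{-1}\lambda$, so trace duality gives $H_{1,\rm Betti}(M^\eta,A)=\mathfrak a\,\mathfrak D_{O_E/A}^{-1}u$. By (3.5),
$$\log[H_{1,\rm Betti}(M^\eta,A):O_Eu]=\log\Delta+\log q\sum_{x\notin S}\operatorname{ord}_x(u)\deg x .$$
By (1.3),
$$\sum_{\psi\in\Phi}\frac{\operatorname{ord}_{x(\eta\psi,\infty)}(u)}{e_{x(\eta\psi,\infty)}}\log q_\infty=w\log q\sum_{x\in S}\operatorname{ord}_x(u)\deg x .$$
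The two sums over $x$ add up to $\deg\operatorname{div}u=-\deg\overline M$. Since $w=|\Phi|/r$, Proposition 4.2 gives
$$-\log\|\omega\|_{\infty,\eta}=\sum_{\psi\in\Phi}\Big(\big(i(\sigma^*W,P_\psi)-\Theta_\psi(0)\big)\log q_\infty-\frac{\deg\overline M}r\log q\Big)+\frac w2\log\Delta.\tag{7.2}$$

**Conclusion.** Add (7.1) over the finite places to (7.2), and average over $\eta$. The terms in $\log\Delta$ cancel. By (5.2),
$$h_{\rm Fal}(M)=\sum_{\psi\in\Phi}\Big[\Big(\operatorname{ht}_{\sigma^*W}(\psi)-\frac{\deg\overline M}r\Big)\log q-\operatorname{Av}\Theta_\psi(0)\log q_\infty\Big]-\frac12\mu^\infty(a_\Phi).$$
By (5.3), the bracket equals $-Z^\infty(a_\psi^*,0)$. Finally, $a_\Phi(g)=\operatorname{Av}\#(\Phi\cap\eta^{-1}g\eta\Phi)$, so $a_\Phi^*=a_\Phi$. ∎

## 8. Proof of Proposition D

**Necessity.** Sum (4.2) over the points above $x\in S$. This shows that $n_x(\eta)$ is the degree of the part of $I_K$ above $x$, which does not depend on $\eta$.

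**Construction.** Suppose that $n_x(\eta)=n_x$ for all $\eta$. We adapt the construction of [BCPW, §4]. Choose a divisor $I$ on $X_{Q^{\rm sep}}$, supported over $S$, with degree $n_x$ over each $x\in S$. Then $\Xi-I$ has total degree $0$.

The image of $\sigma^*-1$ on $\operatorname{Pic}(X_{Q^{\rm sep}})$ contains every class of total degree $0$. Indeed, on multidegrees this map is the cyclic difference operator. On $\operatorname{Pic}^0_{X/k}$ it is Lang's isogeny [La], which is étale and surjective.

So over some finite Galois extension $K/Q$ there are $W$ and $h$ satisfying (2.1) on $X_K$. Put
$$M=\Gamma(U_K,\mathcal O(W))\,m,\qquad\tau(\sigma^*m)=hm .$$
This is an $A$-motive of type $(E,\Phi)$. After a suitably ramified finite Galois extension of $K$, the divisor $W$ of Lemma 2.1 is integral. Then $M$ has good reduction at all finite places.

**Uniformizability.** Fix $\eta$ and work over $\mathbb C=\mathbb C_\infty$. By hypothesis, $\bar\Xi-I_{\mathbb C}$ has degree $0$ over each $x\in S$. So it equals $b_0-b_0^{(1)}$ for some divisor $b_0$ supported over $S$.

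Replacing $m$ by $cm$, for a rational function $c$, replaces $h$ by $hc^{(1)}/c$. As in Lemma 2.1, a suitable locally constant $c$ makes $h$ have Gauss norm $1$ on each component. Then
$$\operatorname{div}\bar h=(\overline W-b_0)^{(1)}-(\overline W-b_0).$$
These data are defined over some $\mathbb F_{q^N}$. The product $\bar h\bar h^{(1)}\cdots\bar h^{(N-1)}$ has trivial divisor, hence finite order. After replacing $N$ by a multiple, it equals $1$.

Hilbert's Theorem 90 for the Galois algebra $E\otimes_k\mathbb F_{q^N}$ over $E$ gives $\bar h=c/c^{(1)}$ with $c\in(E\otimes_k\bar k)^\times$. Replacing $m$ by $cm$, we may assume that $\bar h=1$. Then $\overline W|_U$ is Frobenius invariant, so $\Gamma(U_{\bar k},\mathcal O(\overline W))=\mathfrak b\otimes_k\bar k$ for a fractional ideal $\mathfrak b$ of $O_E$.

Let $\mathcal M$ be the line bundle on $U_R$ defined by the closure of $W_{\mathbb C}$. The points of $\Xi_{\mathbb C}$ reduce into $S$, so $\tau$ is an isomorphism on the formal completion of $\mathcal M$. The special fibre of $(\mathcal M,\tau)$ is $\mathfrak b\otimes\bar k$ with its trivial $\tau$.

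By finite presentation, this identification lifts to a $\tau$-equivariant isomorphism modulo some nonzero $\pi$ in the maximal ideal of $R$. By projectivity, that isomorphism lifts to a module map $j_0:\mathfrak b\otimes R\to\mathcal M$. On $\pi$-adic completions define
$$j_{n+1}=\tau\circ\sigma^*j_n.$$
Then $j_{n+1}\equiv j_n\pmod{\pi^{q^n}}$. The limit is $\tau$-equivariant, and it is an isomorphism because it is one modulo $\pi$. Inverting $\pi$ gives a $\tau$-equivariant isomorphism $\mathfrak b\otimes_{O_E}\mathbb T\cong M^\eta\otimes\mathbb T$. So $M^\eta$ is uniformizable. ∎

## References

[AGHM] F. Andreatta, E. Goren, B. Howard, K. Madapusi Pera, *Faltings heights of abelian varieties with complex multiplication*, Ann. of Math. 187 (2018).

[BCPW] W. D. Brownawell, C.-Y. Chang, M. A. Papanikolas, F.-T. Wei, *Function field analogue of Shimura's conjecture on period symbols*, arXiv:2203.09131.

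[Col] P. Colmez, *Périodes des variétés abéliennes à multiplication complexe*, Ann. of Math. 138 (1993), 625–683.

[FYZ] T. Feng, Z. Yun, W. Zhang, *Arithmetic volumes of moduli stacks of Shtukas*, arXiv:2601.18557.

[HJ] U. Hartl, A.-K. Juschka, *Pink's theory of Hodge structures and the Hodge conjecture over function fields*, in *t-Motives: Hodge Structures, Transcendence and Other Motivic Aspects*, EMS, 2020.

[HK] U. Hartl, W. Kim, *Local shtukas, Hodge–Pink structures and Galois representations*, in the same volume.

[HS1] U. Hartl, R. K. Singh, *Periods of Drinfeld modules and local shtukas with complex multiplication*, J. Inst. Math. Jussieu 19 (2020); erratum, ibid. 21 (2022), 2247–2251; arXiv:1603.03194.

[HS2] U. Hartl, R. K. Singh, *Product formulas for periods of CM abelian varieties and the function field analog*, arXiv:1809.02990.

[La] S. Lang, *Algebraic groups over finite fields*, Amer. J. Math. 78 (1956).

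[Ob] A. Obus, *On Colmez's product formula for periods of CM-abelian varieties*, Math. Ann. 356 (2013).

[Se] J.-P. Serre, *Local Fields*, Springer, 1979.

[Si] S. K. Sinha, *Periods of t-motives and transcendence*, Duke Math. J. 88 (1997).

[Th] D. S. Thakur, *Shtukas and Jacobi sums*, Invent. Math. 111 (1993).

[W1] F.-T. Wei, *On Kronecker terms over global function fields*, Invent. Math. 220 (2020), 847–907.

[W2] F.-T. Wei, *Algebraic relations among special gamma values and the Chowla–Selberg phenomenon over function fields*, arXiv:2207.01165.

[W3] F.-T. Wei, *v-adic Chowla–Selberg formula over function fields*, arXiv:2609.23287.

[We] A. Weil, *Sur les courbes algébriques et les variétés qui s'en déduisent*, Hermann, 1948.

[YZ] X. Yuan, S.-W. Zhang, *On the averaged Colmez conjecture*, Ann. of Math. 187 (2018).
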